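\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\UU}{\mathfrak U}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\Ha}{\mathcal H_{\nu}}
\newcommand{\Sa}{\mathcal S}
\newcommand{\co}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}
\newtheorem*{theoohne}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Translation functors and a Whittaker functional]
{The fine structure of translation functors\\ via a Whittaker functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"unzl determined the poles and zeros of the projection of
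$e\otimes v_\tau\in E\otimes M(\tau)$ to the central character
$\chi(\tau+\nu)$, where $e$ is an extremal vector of weight $\nu$ in a simple
finite dimensional module $E$. We give a short elementary proof. It shows that
the numerator of this rational map has a nonzero constant coordinate, and
hence no zeros at all. The same method gives her formula for the triangle
functions, together with its constant.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\g=\n^-\oplus\h\oplus\n$ be a split semisimple Lie algebra over a field
$k$ of characteristic zero, with enveloping algebra $\UU$ and center
$\ZZ\subset\UU$. We write $R^+\subset R$ for the positive roots and the roots,
$P$ for the weight lattice, $\W$ for the Weyl group and $\rho$ for half the sum
of the positive roots. Put $w\cdot\tau=w(\tau+\rho)-\rho$, and write $\mu>\nu$
if $\mu-\nu$ is a nonempty sum of positive roots. The Verma module $M(\tau)$
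has a generator $v_\tau$ of weight $\tau\in\h^*$ and central character
$\chi(\tau)=\chi_\tau:\ZZ\to k$. On a locally $\ZZ$-finite module, $\pr_\chi$
is the projection to the generalized eigenspace of $\chi$.

Fix $\nu\in P$. Let $E=E(\nu)$ be the simple finite dimensional module with
extremal weight $\nu$, let $P(E)$ be its set of weights, and choose
$0\ne e_\nu\in E_\nu$. By means of $uv_\tau\mapsto u$ we identify all the
spaces $E\otimes M(\tau)$ with $V:=E\otimes\UU(\n^-)$. We study the map
\[
 f_\nu:\h^*\longrightarrow V_\nu,\qquad
 f_\nu(\tau):=\pr_{\chi(\tau+\nu)}(e_\nu\otimes v_\tau),
\]
where $V_\nu$ is the finite dimensional $\nu$-weight space of $V$. Set
\[
 \delta_\nu(\tau):=\prod_{\alpha\in R^+}\ \prod_{0\le j<-\co{\nu}{\alpha}}
 \big(\co{\tau+\rho}{\alpha}-j\big),
\]
and let $\Ha$ be the zero set of $\delta_\nu$. Let $\Sa$ be the union of the
affine subspaces $\{\tau\mid w\cdot(\tau+\nu)=\tau+\mu\}$, where
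$\mu\in P(E)$, $\mu>\nu$, and $w\in\W$ is not a reflection. Each of these
subspaces is empty or has codimension at least $2$.

The main theorem of G\"unzl \cite[Theorem 1]{gu} says that $\delta_\nu f_\nu$
extends from the complement of $\Ha\cup\Sa$ to a morphism on $\h^*$ whose zero
set has codimension at least $2$. We prove it in the following stronger form.

\begin{theoohne}
There is a polynomial map $G:\h^*\to V_\nu$ without zeros which agrees with
$\delta_\nu f_\nu$ on $\h^*-(\Ha\cup\Sa)$.
\end{theoohne}

The proof has two steps. First, the Casimir element shows that all poles of
$f_\nu$ are simple, and this gives $G$. Second, we write down a linear form
$\omega$ on $V$ such that $\omega\circ G$ is a nonzero constant. This property
is obvious for dominant $\nu$, and the binomial theorem carries it across a
simple reflection. Apart from the basic facts on highest weight modules, we
use only Harish-Chandra's theorem that $\chi(\tau)=\chi(\tau')$ if and only if
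$\tau'\in\W\cdot\tau$ \cite[7.4]{di}. In \cite{gu} the zeros are controlled
instead by projective covers and extensions in category $\mathcal O$, together
with Soergel's description of the annihilator in $\ZZ$ of an antidominant
projective module.

G\"unzl applied her theorem to the triangle functions $\Delta(\mu,\nu;x)$,
which compare a composite of two translation functors with a single one. In
Sections \ref{triangle} and \ref{calculation} we reprove this application
\cite[Theorem 3]{gu} as well. These two sections are not needed for the
theorem above.

We remark that several of the ingredients are known. The idea of computing
$f_\nu$ with central elements, and the resulting location of its possible
poles, are taken from \cite{gu}; we include the short proofs. Products in the
Casimir element like the one below occur in Zhelobenko's factorization of the
extremal projector, see \cite{cs}. For another normalization of the singular
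vectors, Etingof and Styrkas \cite{es} obtained simple poles from the
Shapovalov determinant. The form $\omega$ is a Whittaker functional in the
sense of Kostant \cite{ko}. Restricting homomorphisms to Verma submodules,
compatibly with composition, is the construction of the dynamical Weyl group
by Tarasov, Varchenko and Etingof \cite{tv,ev}. Our Lemmas \ref{reflect} and
\ref{restrict} are versions of their rank one formula.

The closest further results concern polynomial families of singular vectors.
Kashiwara \cite{ka} computed their leading coefficients when $\nu$ is the
lowest weight. Styrkas, Tarasov and Varchenko \cite{stv} derived nowhere
vanishing families from regularizing operators, which they constructed for
$\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Ginzburg and Riche \cite{gr}
constructed reflection operators without poles, and described the leading
coefficients for all weights by means of the affine Grassmannian. Ginzburg and
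Kazhdan \cite{gk} made this Weyl group symmetry manifest in a Whittaker model,
and Whittaker vectors in tensor products with the fundamental modules of
$\mathfrak{gl}_n$ are studied in \cite{fstv}. We use no result of these
papers. Our point is that it is enough to follow the single coordinate
$\omega\circ G$.

\section{\bf The action of the center on $\boldsymbol{E\otimes M(\tau)}$}

Let $\U_\nu$ be the Zariski open set of all $\tau\in\h^*$ such that
$\chi(\tau+\mu)\ne\chi(\tau+\nu)$ for every $\mu\in P(E)$ with $\mu>\nu$.
Since $k$ is infinite, for each $\tau\in\U_\nu$ there is a single $z\in\ZZ$
with $\chi_{\tau+\mu}(z)\ne\chi_{\tau+\nu}(z)$ for all these $\mu$. Products
over weights of $E$ are always taken without multiplicities.

\begin{lemma}\label{center}
For such $\tau$ and $z$ we have $\pr_{\chi(\tau+\nu)}(E_\mu\otimes v_\tau)=0$
for all $\mu>\nu$, and
\begin{equation}\label{product}
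 f_\nu(\tau)=p\,(e_\nu\otimes v_\tau),\qquad\text{where}\quad
 p:=\prod_{\mu\in P(E),\ \mu>\nu}
 \frac{z-\chi_{\tau+\mu}(z)}{\chi_{\tau+\nu}(z)-\chi_{\tau+\mu}(z)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\pr=\pr_{\chi(\tau+\nu)}$. For $\mu\in P(E)$ let $N_\mu$ be the
submodule generated by all $E_\lambda\otimes v_\tau$ with $\lambda>\mu$.
Modulo $N_\mu$, the space $E_\mu\otimes v_\tau$ is killed by $\n$. Hence
\begin{equation}\label{triangular}
 \big(z'-\chi_{\tau+\mu}(z')\big)(E_\mu\otimes v_\tau)\subset N_\mu
 \qquad\text{for all }z'\in\ZZ .
\end{equation}
By descending induction on $\mu$, the product
$\prod_{\lambda>\mu}(z-\chi_{\tau+\lambda}(z))$ kills $N_\mu$. In particular
$pN_\nu=0$. As $\chi_{\tau+\nu}(p)=1$, the element $p$ is invertible on the
image of $\pr$. Thus $\pr N_\nu=0$, which is the first claim.

Now take $\mu=\nu$ in \eqref{triangular}. Applying $p$, we see that $\ZZ$ acts
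on $p(e_\nu\otimes v_\tau)$ by $\chi_{\tau+\nu}$, so this vector is its own
projection. Applying $\pr$, with $z'=p$, we see that its projection is
$f_\nu(\tau)$.
\end{proof}

Each element of $\UU$ acts on $E\otimes M(\tau)=V$ with matrix entries
polynomial in $\tau$. So \eqref{product} shows that $f_\nu$ is regular on
$\U_\nu$.

\begin{lemma}\label{location}
The set $\U_\nu$ contains $\h^*-(\Ha\cup\Sa)$.
\end{lemma}

\begin{proof}
Let $\tau\notin\U_\nu\cup\Sa$. By Harish-Chandra's theorem,
$s_\alpha\cdot(\tau+\nu)=\tau+\mu$ for some $\alpha\in R^+$ and some weight
$\mu>\nu$ of $E$. This means $\mu=\nu+j\alpha$ with
$j=-\co{\tau+\nu+\rho}{\alpha}$. The extremal weight $\nu$ is an end of its
$\alpha$-string, so $j$ is an integer with $1\le j\le-\co{\nu}{\alpha}$. Since
$\co{\tau+\rho}{\alpha}=-\co{\nu}{\alpha}-j$, we get $\delta_\nu(\tau)=0$.
\end{proof}

\section{\bf Poles and zeros of $\boldsymbol{f_\nu}$}

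\subsection{Simplicity of the poles}

\begin{lemma}\label{poles}
There is a polynomial map $G_\nu:\h^*\to V_\nu$ which agrees with
$\delta_\nu f_\nu$ on $\U_\nu$.
\end{lemma}

\begin{proof}
Let $d$ be the least common denominator of the rational map $f_\nu|_{\U_\nu}$.
Use \eqref{product} with the Casimir element $z$, for which
$\chi_\lambda(z)=(\lambda,\lambda+2\rho)$. It shows that $d$ divides the
product of the affine linear functions
\[
 \ell_\beta(\tau):=2(\tau+\nu+\rho,\beta)+(\beta,\beta),
 \qquad \beta>0,\quad \nu+\beta\in P(E).
\]
No two of them are proportional: $\ell_{\beta'}=c\,\ell_\beta$ gives first
$\beta'=c\beta$ and then $c^2(\beta,\beta)=c(\beta,\beta)$, so $c=1$. Thus $d$
is a product of equations of distinct hyperplanes.

These hyperplanes do not meet $\U_\nu$, where $f_\nu$ is regular. By Lemma
\ref{location}, each of them lies in one of the finitely many affine subspaces
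making up $\Ha\cup\Sa$. For dimension reasons it is one of the hyperplanes of
$\Ha$. Hence $d$ divides $\delta_\nu$.
\end{proof}

\subsection{A simple reflection}\label{simple}

For each simple root $\alpha$ fix $0\ne Y_\alpha\in\g_{-\alpha}$. Consider one
such root and write
\[
 s:=s_\alpha,\qquad Y:=Y_\alpha,\qquad t:=\co{\tau+\rho}{\alpha}.
\]
If $t$ is a positive integer, then $Y^tv_\tau$ is killed by $\n$ and has weight
$s\cdot\tau$. In this case we regard $M(s\cdot\tau)$ as a submodule of
$M(\tau)$, with $v_{s\cdot\tau}=Y^tv_\tau$.

\begin{lemma}\label{reflect}
Suppose $n:=-\co{\nu}{\alpha}>0$, and normalize $e_{s\nu}\in E_{s\nu}$ by
$(-Y)^ne_{s\nu}=n!\,e_\nu$. If $\tau\in\U_\nu$ and $t$ is an integer $\ge n$,
then in $E\otimes M(\tau)$ we have
\[
 f_{s\nu}(s\cdot\tau)=t(t-1)\cdots(t-n+1)\;Y^{t-n}f_\nu(\tau).
\]
\end{lemma}

\begin{proof}
The operator $1\otimes Y$ is the difference of two commuting operators, the
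diagonal action of $Y$ and $Y\otimes1$. As $Y^{n+1}e_{s\nu}=0$, the binomial
theorem gives
\[
 e_{s\nu}\otimes Y^tv_\tau
 =\sum_{j=0}^n\binom tj\,Y^{t-j}\big((-Y)^je_{s\nu}\otimes v_\tau\big).
\]
Project to $\chi(\tau+\nu)=\chi(s\cdot\tau+s\nu)$. The left side becomes
$f_{s\nu}(s\cdot\tau)$. For $j<n$ the vector $Y^je_{s\nu}$ has weight
$\nu+(n-j)\alpha>\nu$, so by Lemma \ref{center} only the term $j=n$ survives
on the right.
\end{proof}

\subsection{The form $\omega$. Theorem \ref{main} and proof}

The $Y_\alpha$ give a basis of $\n^-/[\n^-,\n^-]$, so there is an algebra
homomorphism $\psi:\UU(\n^-)\to k$ with $\psi(Y_\alpha)=1$ for all simple
$\alpha$. Let $\phi\ne0$ be a linear form on $E$ which vanishes on $\n^-E$,
that is, on all weight spaces except the highest. Put
\[
 \omega:=\phi\otimes\psi:\ V\longrightarrow k .
\]
In terms of $V$, the action of $Y$ on $E\otimes M(\tau)$ and the inclusion of
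$E\otimes M(s\cdot\tau)$ into $E\otimes M(\tau)$ are the maps
\begin{equation}\label{twomaps}
 e\otimes u\mapsto Ye\otimes u+e\otimes Yu
 \qquad\text{and}\qquad e\otimes u\mapsto e\otimes uY^t .
\end{equation}
Neither of them changes the value of $\omega$.

\begin{theo}\label{main}
The polynomial map $G_\nu:\h^*\to V_\nu$ agrees with $\delta_\nu f_\nu$ on
$\h^*-(\Ha\cup\Sa)$, and $\omega\circ G_\nu$ is a nonzero constant. In
particular $G_\nu$ has no zeros, over $k$ or any extension of $k$.
\end{theo}

\begin{proof}
The first claim follows from Lemmas \ref{location} and \ref{poles}. We prove
the second by descending induction on the extremal weights $\nu$ of $E$. If
$\nu$ is the highest weight, then $\delta_\nu=1$ and the product
\eqref{product} is empty. So $\omega\circ G_\nu=\phi(e_\nu)\ne0$.

Otherwise there is a simple root $\alpha$ with $n=-\co{\nu}{\alpha}>0$, and
then $s\nu>\nu$. Normalize $e_{s\nu}$ as in Lemma \ref{reflect}. The reflection
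$s$ permutes $R^+-\{\alpha\}$, and $\alpha$ contributes no factor to
$\delta_{s\nu}$. Therefore
\[
 \delta_\nu(\tau)=t(t-1)\cdots(t-n+1)\;\delta_{s\nu}(s\cdot\tau).
\]
If $\tau\in\U_\nu\cap s\cdot\U_{s\nu}$ and $t$ is an integer $\ge n$, then
Lemma \ref{reflect}, multiplied by $\delta_{s\nu}(s\cdot\tau)$, reads
\[
 G_{s\nu}(s\cdot\tau)=Y^{t-n}\,G_\nu(\tau)\qquad\text{in }E\otimes M(\tau).
\]
By \eqref{twomaps} we get
$\omega(G_\nu(\tau))=\omega(G_{s\nu}(s\cdot\tau))$, and the right side is a
nonzero constant by induction. The weights $\tau$ just considered are Zariski
dense, since they form the intersection of a nonempty open set with an
infinite union of parallel hyperplanes. So the polynomial $\omega\circ G_\nu$
is equal to this constant.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, let $E=k^2$ with highest weight vector $e$, and take
$e_\nu=-Ye$. Then $\delta_\nu=t$ and
$G_\nu(\tau)=(t-1)\,e_\nu\otimes1+e\otimes Y$. The constant coordinate is the
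coefficient of $e\otimes Y$.
\end{example}

\section{\bf The triangle function $\boldsymbol\Delta$}\label{triangle}

\subsection{Preliminaries}

For $\lambda\in P$ the translation functor $T_\tau^{\tau+\lambda}$ sends a
module $M$ with generalized central character $\chi(\tau)$ to
$\pr_{\chi(\tau+\lambda)}(E(\lambda)\otimes M)$. Let
$\Omega_\lambda\subset\U_\lambda$ be the open set of all $\tau$ such that
$\chi(\tau+\kappa)\ne\chi(\tau+\lambda)$ for every weight $\kappa\ne\lambda$ of
$E(\lambda)$. Then $x\cdot\Omega_\lambda=\Omega_{x\lambda}$ for $x\in\W$.

A weight $\tau$ is \emph{generic} if $\co{\tau}{\alpha}\notin\mathbb Z$ for all
$\alpha\in R$. For such a weight, $w\tau-\tau\in\mathbb ZR$ forces $w=1$
\cite[1.3]{ja}. Hence generic weights lie in every $\Omega_\lambda$.

Let $\tau\in\Omega_\lambda$ and $0\ne e\in E(\lambda)_\lambda$. The module
$E(\lambda)\otimes M(\tau)$ has a filtration whose subquotients are Verma
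modules, generated by the images of the $e_i\otimes v_\tau$ for a suitably
ordered weight basis $(e_i)$ \cite[7.6.14]{di}. Exactly one subquotient has
central character $\chi(\tau+\lambda)$. So there is an isomorphism
\[
 F_e(\tau):M(\tau+\lambda)\stackrel{\sim}{\longrightarrow}
 T_\tau^{\tau+\lambda}M(\tau),\qquad
 v_{\tau+\lambda}\mapsto\pr_{\chi(\tau+\lambda)}(e\otimes v_\tau).
\]

\subsection{Definition of $\Delta$}

We follow \cite[4.3]{gu}. Let $\nu,\mu\in P$. Choose extremal vectors
$e',e'',\bar e$ of weights $\nu,\mu,\nu+\mu$ in $E(\nu),E(\mu),E(\nu+\mu)$. For
$x\in\W$ let $\dot x$ be a representative in the simply connected group of
$\g$. For $\tau$ in the open set
$\Omega:=\Omega_\nu\cap(\Omega_\mu-\nu)\cap\Omega_{\nu+\mu}$ put
\[
 A_x(\tau):=\big(\id\otimes F_{\dot xe'}(x\cdot\tau)\big)\circ
            F_{\dot xe''}\big(x\cdot(\tau+\nu)\big),\qquad
 B_x(\tau):=F_{\dot x\bar e}(x\cdot\tau).
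\]
These maps identify $M(x\cdot(\tau+\nu+\mu))$ with the values at
$M(x\cdot\tau)$ of the functors $T_{\tau+\nu}^{\tau+\nu+\mu}T_\tau^{\tau+\nu}$
and $T_\tau^{\tau+\nu+\mu}$, respectively.

Let $\tau$ be generic, and restrict both functors to the modules killed by
$\ker\chi_\tau$. By a theorem of Bernstein and Gelfand \cite[3.5]{bg},
evaluation at $M(x\cdot\tau)$ is a bijection from the natural transformations
between these functors to the homomorphisms between their values. So, up to a
scalar, there is exactly one nonzero natural transformation $\eta$ from the
first functor to the second, and
\begin{equation}\label{defc}
 \eta\circ A_x(\tau)=c_x(\tau)\,B_x(\tau)
\end{equation}
with $c_x(\tau)\in k^\times$. A change of $\dot x$ multiplies $A_x$ and $B_x$
by the same scalar, so it does not affect $c_x$. The triangle function is
\[
 \Delta(\mu,\nu;x)(\tau):=c_x(\tau)/c_1(\tau).
\]
Since $k$ is arbitrary, this includes the tautological weight over the
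function field of $\h^*$, which is used in \cite[4.2]{gu}.

\section{\bf The product formula for $\boldsymbol\Delta$}\label{calculation}

For $\alpha\in R^+$ and $\lambda\in P$ let $\bar\alpha(\lambda)$ be $1$ if
$\co{\lambda}{\alpha}<0$, and $0$ otherwise.

\begin{theo}\label{delta}
Let $\nu,\mu\in P$ and $x\in\W$. For generic $\tau$ we have
\[
 \Delta(\mu,\nu;x)(\tau-\rho)=
 \prod_{\substack{\alpha\in R^+\\ x\alpha\notin R^+}}
 \frac{\co{\tau}{\alpha}^{\bar\alpha(\nu)}\,
       \co{\tau+\nu}{\alpha}^{\bar\alpha(\mu)}\,
       \co{\tau+\nu+\mu}{\alpha}^{\bar\alpha(\nu+\mu)}}
      {\co{\tau}{\alpha}^{\bar\alpha(\nu+\mu)}\,
       \co{\tau+\nu}{\alpha}^{\bar\alpha(\nu)}\,
       \co{\tau+\nu+\mu}{\alpha}^{\bar\alpha(\mu)}} .
\]
\end{theo}

This is \cite[Theorem 3]{gu}, with the constant there equal to $1$. For the
proof we need Lemma \ref{reflect} for both signs. Keep the notation
$\alpha,s,Y,t$ of \ref{simple}. Choose $X\in\g_\alpha$ with
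$[X,Y]=\alpha^\vee$ and put $\dot s:=\exp(X)\exp(-Y)\exp(X)$.

\begin{lemma}\label{restrict}
Let $0\ne e\in E(\lambda)_\lambda$ and $m:=\co{\lambda}{\alpha}$. Suppose that
$\tau\in\Omega_\lambda$ and that $t$ is an integer $>|m|$. Then the restriction
of $F_e(\tau)$ to $M(s\cdot(\tau+\lambda))$ is
$b(t,m)\,F_{\dot se}(s\cdot\tau)$, where
\[
 b(t,m):=(-1)^m\,\frac{(t+m-1)!}{(t-1)!}\cdot
 \begin{cases}1&\text{if }m\ge0,\\ (t+m)/t&\text{if }m<0.\end{cases}
\]
\end{lemma}

\begin{proof}
With $\pr=\pr_{\chi(\tau+\lambda)}$, the claim is
\[
 Y^{t+m}\pr(e\otimes v_\tau)=b(t,m)\,\pr(\dot se\otimes v_{s\cdot\tau}).
\]
If $m=-n<0$, then $Y^n\dot se=n!\,e$, and this is Lemma \ref{reflect} with
$e_\lambda=e$ and $e_{s\lambda}=(-1)^n\dot se$.

If $m\ge0$, then $Y^me=(-1)^m\,m!\,\dot se$ and $Y^{m+1}e=0$. Hence
\[
 Y^{t+m}(e\otimes v_\tau)
 =\sum_{j=0}^m\binom{t+m}{j}\,Y^je\otimes Y^{m-j}v_{s\cdot\tau}
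\]
lies in $L:=E(\lambda)\otimes M(s\cdot\tau)$. Modulo $YL$ we may move a factor
$Y$ across the tensor sign at the cost of a minus sign. So the sum is
congruent to
\[
 \sum_{j=0}^m(-1)^{m-j}\binom{t+m}{j}\,Y^me\otimes v_{s\cdot\tau}
 =\binom{t+m-1}{m}\,Y^me\otimes v_{s\cdot\tau},
\]
which is $b(t,m)\,\dot se\otimes v_{s\cdot\tau}$. All these vectors have weight
$s\cdot(\tau+\lambda)$, the highest weight of $\pr L$. In this weight $\pr$
kills $YL$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
Fix a generic weight $\tau_0$ and a transformation $\eta\ne0$ for this weight.
We first extend $\eta$ to all $\g$-modules, so that we can vary $\tau$ in
\eqref{defc}. Put $I:=\UU\ker\chi_{\tau_0}$, $E_1:=E(\mu)\otimes E(\nu)$ and
$E_2:=E(\nu+\mu)$. Our two functors are direct summands of $E_1\otimes-$ and
$E_2\otimes-$, so we may view $\eta$ as a natural transformation
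$E_1\otimes-\to E_2\otimes-$ on $\UU/I$-modules. Its values on
$E_1\otimes1\subset E_1\otimes\UU/I$ define an element
\[
 \sum a_i\otimes u_i\in\Hom_k(E_1,E_2)\otimes\UU/I ,
\]
and naturality gives $\eta(e\otimes v)=\sum a_i(e)\otimes u_iv$ on every
$\UU/I$-module. That $\eta$ commutes with $\g$ means that this element is
$\g$-invariant, for the adjoint action on $\UU/I$. Since
$\Hom_k(E_1,E_2)\otimes\UU$ is a semisimple $\g$-module, the element has an
invariant lift. This lift defines the extension, which we again call $\eta$.

For any $\tau\in\Omega$, the image of $\eta\circ A_x(\tau)$ has central
character $\chi(\tau+\nu+\mu)$, so it lies in the image of $B_x(\tau)$. Hence
\eqref{defc} defines a scalar $c_x(\tau)$ for all $\tau\in\Omega$. Evaluating
\eqref{defc} on the highest weight vector and using Lemma \ref{center}, we see
that $c_x$ is a regular function on $\Omega$.

Now let $x\in\W$, and let $\alpha$ be a simple root such that
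$\beta:=x^{-1}\alpha$ is positive. Represent $sx$ by $\dot s\dot x$ and put
\[
 t_0:=\co{\tau+\rho}{\beta},\quad t_1:=\co{\tau+\nu+\rho}{\beta},\quad
 t_2:=\co{\tau+\nu+\mu+\rho}{\beta}.
\]
Suppose that $\tau\in\Omega$ and that $t_0=\co{x\cdot\tau+\rho}{\alpha}$ is a
large integer. Restrict \eqref{defc} to $M(sx\cdot(\tau+\nu+\mu))$. Apply Lemma
\ref{restrict} to each of the three maps $F$, and use the naturality of $\eta$
for $M(sx\cdot\tau)\subset M(x\cdot\tau)$. This gives
\[
 b(t_0,t_1-t_0)\,b(t_1,t_2-t_1)\,c_{sx}(\tau)=b(t_0,t_2-t_0)\,c_x(\tau).
\]
The signs and the factorials cancel, leaving
\begin{equation}\label{step}
 c_{sx}(\tau)=c_x(\tau)\,
 \Big(\frac{t_0}{t_1}\Big)^{\bar\beta(\nu)}
 \Big(\frac{t_1}{t_2}\Big)^{\bar\beta(\mu)}
 \Big(\frac{t_2}{t_0}\Big)^{\bar\beta(\nu+\mu)} .
\end{equation}
By Zariski density, \eqref{step} is an identity of rational functions. Both
sides are regular at $\tau_0$, so it holds there. The positive roots made
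negative by $sx$ are those made negative by $x$, together with $\beta$.
Induction on the length of $x$ now gives the asserted product for
$c_x(\tau_0)/c_1(\tau_0)$.
\end{proof}

\begin{remark}
For dominant $\nu$ and the longest element $w_0\in\W$, Theorem \ref{delta}
gives
\[
 \Delta(-\nu,\nu;w_0)(\tau)=\prod_{\alpha\in R^+}
 \frac{\co{\tau+\nu+\rho}{\alpha}}{\co{\tau+\rho}{\alpha}} .
\]
This agrees, sign included, with the value obtained in \cite[Section 5]{gu}
from Bernstein's relative trace.
\end{remark}

\end{document}
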